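# A short proof of the Han–Shen corner estimate for Liouville's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Shen proved that, near a corner formed by two $C^2$ arcs, the blow-up solution of $\Delta u=e^{2u}$ agrees with an explicit function up to a constant times the distance to the boundary. We give a short proof that uses only Möbius maps and calculus. We trap the domain between two circular lunes and evaluate their explicit solutions. The same comparison covers convex and re-entrant corners and every way of approaching the vertex.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Write $\langle\cdot,\cdot\rangle$ for the real inner product and $B_s=\{|\zeta|<s\}$. Let $\Omega$ be a bounded domain and let $u\in C^2(\Omega)$ satisfy
$$
\Delta u=e^{2u}\ \text{ in }\Omega,\qquad u\to+\infty\ \text{ at }\partial\Omega. \tag{1}
$$
For $0<\nu<2$ put
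$$
V_\nu=\{se^{it}:s>0,\ 0<t<\nu\pi\},\qquad h_\nu(se^{it})=\nu s\sin\frac t\nu .
$$

Suppose that $\partial\Omega\cap B_{r_0}$ consists of two arcs $\sigma_1,\sigma_2$ issuing from $0$ with interior angle $\mu\pi$, where $0<\mu<2$. After a rotation, the tangent cone of $\Omega$ at $0$ is $V_\mu$, and the arcs are tangent to the rays $l_1=[0,\infty)$ and $l_2=e^{i\mu\pi}l_1$. As in [1], $\sigma_j$ is the graph over $l_j$ of a function $g_j$ with $g_j(0)=g_j'(0)=0$, and norms of $\sigma_j$ mean norms of $g_j$.

For $z=re^{i\theta}\in\Omega$ near $0$, let $d,d_1,d_2$ be the distances from $z$ to $\partial\Omega,\sigma_1,\sigma_2$. The Han–Shen profile is
$$
f_\mu(z)=-\log\Big(\mu r\sin\frac\phi\mu\Big),\qquad
\phi=\begin{cases}\theta&\text{if }\mu>1\text{ and }d_1=d_2,\\ \arcsin(d/r)&\text{otherwise.}\end{cases}
$$

**Theorem 1.** *Suppose that $g_1'$ and $g_2'$ are Lipschitz with constant $M>0$. There are $\delta,C>0$, depending only on $\mu$, $r_0$ and $M$, such that every solution of (1) satisfies*
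$$
|u-f_\mu|\le Cd\quad\text{in }\Omega\cap B_\delta .
$$

For $C^2$ arcs this is the main theorem of Han and Shen [1, Theorem 1.1], with the same dependence of the constants.

**Previous work.** At a $C^{1,1}$ boundary point, $|u+\log d|\le Cd$ follows by comparison with an interior and an exterior tangent disc, in the manner of Loewner and Nirenberg [5]. For corners with straight sides, Jiang [4] gives expansions to higher order.

For curved corners, the only proof I know of the $O(d)$ estimate is the one in [1]. It applies $z\mapsto z^{1/\mu}$ to the domain, which changes the regularity of the boundary. It therefore needs expansions at both $C^{1,\alpha}$ and $C^{2,\alpha}$ boundaries, as well as barriers in cones and a localization lemma. It then treats the regions $d\gtrsim r$, $r^2\lesssim d\lesssim r$ and $d\lesssim r^2$ by different arguments, once for $\mu<1$ and once for $\mu>1$.

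The idea of trapping a singular domain between intersections or unions of tangent balls is also due to Han and Shen. They used it for the Loewner–Nirenberg problem in dimensions $n\ge3$ [2]; see also Han, Shen and Wang [3]. In [2] it is combined with anisotropic gradient estimates and gives an error $O(r)$, the distance to the vertex.

**What is new.** We show that in the plane this trapping alone gives the sharp error $O(d)$. Lemma 3 writes the classical solution in a lune in a form that does not require locating its vertices. Lemma 4 turns relative errors of size $r$ in the geometry into an error of size $r\phi\asymp d$ in the solution. We use no existence theorem, boundary expansion, localization or elliptic estimate, and no result from the references.

Sections 2 and 3 contain the whole proof. Section 4 is an addition: it proves the estimate for $C^{1,\alpha}$ arcs that is stated without proof in the last remark of [1].

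## 2. Three lemmas

A *solution* means a $C^2$ solution of $\Delta U=e^{2U}$. If $U$ is a solution and $S$ is holomorphic with $S'\ne0$, then $U\circ S+\log|S'|$ is a solution, by the chain rule and the harmonicity of $\log|S'|$. Taking $U=-\log\operatorname{Im}\zeta$ and $S=\zeta^{1/\nu}$ shows that $-\log h_\nu$ is a solution in $V_\nu$.

**Lemma 2 (comparison).** *Let $U$ be a solution in a bounded open set $A$, tending to $+\infty$ at $\partial A$. If $W$ is a solution in a neighbourhood of $\overline A$, then $W\le U$ in $A$.*

*Proof.* The function $W-U$ attains its maximum in $A$. At that point $e^{2W}-e^{2U}=\Delta(W-U)\le0$. ∎

The inner unit normals to the sides of $V_\nu$ are $i$ and $m_\nu=-ie^{i\nu\pi}$, and $|i-m_\nu|=2|\cos(\nu\pi/2)|$. Let $*$ stand for $\cap$ when the angle is less than $\pi$, and for $\cup$ when it is greater than $\pi$. Thus for $\nu\neq1$,
$$
V_\nu=\{\langle\zeta,i\rangle>0\}*\{\langle\zeta,m_\nu\rangle>0\}. \tag{2}
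$$
Given centres $o_1,o_2$, a radius $a$ and one choice of sign, put
$$
w_j(\zeta)=\pm\frac{a^2-|\zeta-o_j|^2}{2a},\qquad D_j=\{w_j>0\}\qquad(j=1,2).
$$
The sets $D_j$ are two discs or the exteriors of two discs. On $\partial D_j$, the gradient $\nabla w_j$ is the inner unit normal of $D_j$.

**Lemma 3 (the solution in a lune).** *Suppose that $\nu\in(0,2)\setminus\{1\}$ and $|o_1-o_2|=a|i-m_\nu|$. Let $L=D_1*D_2$, and define $Z:\mathbb C\to\mathbb C$ by the linear equations*
$$
\langle Z,i\rangle=w_1,\qquad\langle Z,m_\nu\rangle=w_2 . \tag{3}
$$
*Then $L=Z^{-1}(V_\nu)$, and $U=-\log h_\nu(Z)$ is a solution in $L$ that tends to $+\infty$ at $\partial L$.*

*Proof.* The first claim follows from (2). The blow-up holds because $Z$ is continuous and $h_\nu$ vanishes on $\partial V_\nu$.

Since $0<|o_1-o_2|<2a$, the circles cross at two points. Let $S$ be a Möbius map sending these points to $0$ and $\infty$. It maps $D_j$ (with $\infty$ added for an exterior) onto a half-plane $\{\langle\zeta,N_j\rangle>0\}$, where $|N_j|=1$. By conformality at the first crossing point,
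$$
|N_1-N_2|=|\nabla w_1-\nabla w_2|=|o_1-o_2|/a=|i-m_\nu| .
$$
Replacing $S$ by $1/S$ conjugates both $N_j$. After doing so if necessary, and rotating, we have $N_1=i$ and $N_2=m_\nu$.

Write $S=P/Q$, where $P,Q$ are complex affine functions with $P'Q-PQ'=1$. Then $S/|S'|=P\overline Q$. The function $\langle P\overline Q,N_j\rangle$ is a multiple of $|\zeta|^2$ plus a real affine function. It vanishes on the circle $\partial D_j$, so it is a multiple of $w_j$. Being equal to $\langle S,N_j\rangle/|S'|$, it has inner normal derivative $1$ there, so it equals $w_j$.

Hence $Z=S/|S'|$. Since $h_\nu$ is homogeneous of degree one, $U=-\log h_\nu(S)+\log|S'|$, which is a solution. ∎

**Lemma 4 (perturbing the sector).** *Fix $\mu\in(0,2)$ and $b>0$. Let $z_*=re^{i\phi}$ with $r>0$ and $0<\phi\le\mu\pi-b$. Suppose that $\nu\in\mathbb R$ and $Z\in\mathbb C$ satisfy*
$$
|\nu-\mu|\le\eta,\qquad|Z-z_*|\le\eta r,\qquad|\operatorname{Im}(Z-z_*)|\le\eta r\phi^2 .
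$$
*If $\eta\le\eta_0(\mu,b)$, then $Z\in V_\nu$ and $|\log h_\nu(Z)-\log h_\mu(z_*)|\le C(\mu,b)\,\eta\phi$.*

*Proof.* By scaling, take $r=1$. Write $Z=se^{it}$ with $s=1+O(\eta)$ and $t=\phi+O(\eta)$. Then
$$
s\sin(t-\phi)=\cos\phi\,\operatorname{Im}(Z-z_*)-\sin\phi\,\operatorname{Re}(Z-z_*)=O(\eta\phi).
$$
So $t=\phi(1+O(\eta))$. In particular $0<t<\nu\pi$, that is, $Z\in V_\nu$.

The function $k(t,\nu)=t^{-3}(\nu\sin(t/\nu)-\sin t)$ is smooth, also at $t=0$. Therefore
$$
h_\nu(Z)-h_\mu(z_*)=\operatorname{Im}(Z-z_*)+\big[st^3k(t,\nu)-\phi^3k(\phi,\mu)\big]=O(\eta\phi^2)+O(\eta\phi^3).
$$
Divide by $h_\mu(z_*)=\mu\sin(\phi/\mu)\ge c(\mu,b)\,\phi$. ∎

## 3. Proof of Theorem 1

The positive constants $c,C$, and those in $O(\cdot)$, depend only on $\mu,r_0,M$. Fix $z\in\Omega$ with $r=|z|$ small in terms of these quantities. Reflection in the bisector of $V_\mu$ respects the definition of $f_\mu$, so we may assume $d=d_1\le d_2\le r$.

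Let $p\in\sigma_1$ be a nearest point to $z$, and let $n$ be the inner unit normal to $\sigma_1$ at $p$. Then
$$
|p|\le2r,\qquad p=|p|+O(|p|^2),\qquad n=i+O(|p|). \tag{4}
$$
We assume $\mu\ne1$ until the last paragraph of the proof.

### Step 1. The profile

By definition, $f_\mu(z)=-\log h_\mu(z_*)$ with $z_*=re^{i\phi}$. We claim that
$$
\phi\le\mu\pi-c,\qquad cd\le r\phi\le Cd,\qquad z_*=z+O(r^2),\qquad\operatorname{Im}z_*=\langle z-p,n\rangle+O(d^2). \tag{5}
$$

In $B_{2r}$ the arcs lie within $O(r^2)$ of their tangent rays. So $z=re^{i\theta}$ with $-Cr\le\theta\le\mu\pi+Cr$, and $d_j=\operatorname{dist}(z,l_j)+O(r^2)$. The rays are distinct, so $2d_2\ge d_1+d_2\ge cr$. Hence $\theta\le\mu\pi-c$.

If $\mu>1$ and $d_1=d_2$, then $z_*=z$. Also $d\ge cr$, and therefore $\theta\ge c$. Now (5) follows from (4).

Otherwise $d<r$. Indeed, either $d_1<d_2\le r$, or $\mu<1$ and $z$ makes an acute angle with one of the rays. Thus $p\ne0$ and $z=p+dn$, while $z_*=\sqrt{r^2-d^2}+id$. By (4),
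$$
r^2-d^2=|p|^2+2d\langle p,n\rangle=|p|^2(1+O(d)).
$$
So $z$ and $z_*$ both equal $|p|+id+O(r^2)$, and $\phi=\theta+O(r)$. Finally, $\operatorname{Im}z_*=d=\langle z-p,n\rangle$ and $d\le r\phi\le\pi d/2$. This proves (5).

### Step 2. Two lunes

Extend $g_j$ to $\mathbb R$ along its tangent lines at the endpoints, so that $g_j'$ remains $M$-Lipschitz. Let $\Gamma_j\supset\sigma_j$ be the extended graph, and let $G_j$ be its open side containing the inner normal direction.

The two graphs cross transversally at $0$. For small $s$, each half-graph meets $\partial B_s$ once, within an angle $O(s)$ of its tangent ray. The graphs therefore divide a disc $B_\rho$, with $\rho=\rho(\mu,r_0,M)$, in the same pattern as their tangent lines. As in (2),
$$
\Omega\cap B_\rho=(G_1*G_2)\cap B_\rho . \tag{6}
$$

Let $R=\min(1/M,\rho/4)$. If $q,\zeta\in\Gamma_j$ and $N$ is the inner unit normal at $q$, Taylor's formula gives $|\langle\zeta-q,N\rangle|\le\frac M2|\zeta-q|^2$. Hence $|\zeta-(q\pm RN)|\ge R$. So the open disc of radius $R$ about $q+RN$ lies in $G_j$, and the one about $q-RN$ misses $\overline{G_j}$.

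We use these discs at $p\in\Gamma_1$ and at $0\in\Gamma_2$, shrunk slightly so that Lemma 2 applies. For each sign, let $w_j^\pm$ and $D_j^\pm$ be as in Section 2, with
$$
o_1=p\pm Rn,\qquad o_2=\pm Rm_\mu,\qquad a=R-d^2 .
$$
Then $\overline{D_j^+}\subset G_j\cap B_\rho$ and $D_j^-\supset\overline{G_j}\cup(\mathbb C\setminus B_\rho)$. By (6), the lunes $L^\pm=D_1^\pm*D_2^\pm$ satisfy
$$
\overline{L^+}\subset\Omega,\qquad\overline\Omega\subset L^-. \tag{7}
$$

### Step 3. Evaluation at $z$

Fix either sign. By (4), $|o_1-o_2|/a=|i-m_\mu|+O(r)$. The function $\nu\mapsto|i-m_\nu|=2|\cos(\nu\pi/2)|$ has nonzero derivative at $\mu$. So Lemma 3 applies to $L^\pm$ with some $\nu=\mu+O(r)$. Call the resulting solution $U^\pm$.

Expanding the squares gives
$$
\begin{aligned}
w_1^\pm(z)&=\frac Ra\langle z-p,n\rangle\mp\frac{R^2-a^2+d^2}{2a}=\langle z-p,n\rangle+O(d^2),\\
w_2^\pm(z)&=\frac Ra\langle z,m_\mu\rangle\mp\frac{R^2-a^2+r^2}{2a}=\langle z,m_\mu\rangle+O(r^2).
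\end{aligned} \tag{8}
$$
Write $Z$ for $Z(z)$. By (3), (4) and (8), both $\langle Z-z,i\rangle$ and $\langle Z-z,m_\nu\rangle$ are $O(r^2)$. The determinant of this linear system has modulus $|\sin\nu\pi|\ge c$, so $Z=z+O(r^2)$. Also $\operatorname{Im}Z=w_1^\pm(z)$. With (5) and (8), we obtain
$$
\nu-\mu=O(r),\qquad Z-z_*=O(r^2),\qquad\operatorname{Im}(Z-z_*)=O(d^2)=O(r^2\phi^2). \tag{9}
$$

Apply Lemma 4 with $\eta=Cr$. It shows that $Z\in V_\nu$, so that $z\in L^\pm$, and that
$$
|U^\pm(z)-f_\mu(z)|\le Cr\phi\le Cd .
$$
By (7) and Lemma 2, $U^-(z)\le u(z)\le U^+(z)$. This proves the theorem for $\mu\ne1$.

If $\mu=1$, then $\sigma_1\cup\sigma_2$ is a single graph with $M$-Lipschitz derivative, $z=p+dn$, and $f_1=-\log d$. Use the extension of this graph as $\Gamma_1$. Then (7) holds with $L^\pm=D_1^\pm$. The functions $U^\pm=-\log w_1^\pm$ are solutions, because $w=w_1^\pm$ satisfies $|\nabla w|^2-w\Delta w=1$. By (8), $U^\pm(z)=-\log d+O(d)$, and Lemma 2 finishes the proof. ∎

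## 4. An addition: $C^{1,\alpha}$ arcs

Letting the radius of the discs depend on $d$ gives the estimate announced at the end of [1].

**Theorem 5.** *Let $0<\alpha<1$, and suppose only that $|g_j'(s)-g_j'(t)|\le M|s-t|^\alpha$. Then $|u-f_\mu|\le Cd^\alpha$ in $\Omega\cap B_\delta$, where $\delta$ and $C$ depend only on $\mu,r_0,M,\alpha$.*

*Proof.* Now $p=|p|+O(|p|^{1+\alpha})$ and $n=i+O(|p|^\alpha)$, and in $B_{2r}$ the arcs lie within $O(r^{1+\alpha})$ of their tangent rays. When $p\ne0$,
$$
\big|\sqrt{r^2-d^2}-|p|\big|\le2d|\langle p,n\rangle|/|p|\le Cr^{1+\alpha}.
$$
So Step 1 gives $d_2\ge cr$, and gives (5) with the errors $O(r^{1+\alpha})$ and $O(d^{1+\alpha})$. The identity (6) still holds.

In Step 2 take $R=\kappa d^{1-\alpha}$, with a constant $0<\kappa\le1/(2M)$, and $a=R-d^2/R$. For $q,\zeta\in\Gamma_j$,
$$
2R|\langle\zeta-q,N\rangle|\le d^{1-\alpha}|\zeta-q|^{1+\alpha}\le|\zeta-q|^2+d^2 .
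$$
Hence $|\zeta-(q\pm RN)|^2\ge R^2-d^2>a^2$, and the closed discs of radius $a$ miss $\Gamma_j$. Their centres lie on the required sides of $\Gamma_j$ because $R$ is small. So (7) holds.

Since $r^\alpha\le rd^{\alpha-1}\le Cr/R$, both (5) and (8) hold with $O(r^2/R)$ and $O(d^2/R)$ in place of $O(r^2)$ and $O(d^2)$. For $\mu=1$, the single-disc argument now gives the error $O(d/R)=O(d^\alpha)$.

Let $\mu\ne1$, and let $\varepsilon>0$ be a small constant. If $r\le\varepsilon d^{1-\alpha}$, take $\kappa=1/(2M)$. Then $r/R$ is small and $|o_1-o_2|/a=|i-m_\mu|+O(r/R)$. Step 3 gives (9) with every error divided by $R$. Lemma 4, with $\eta=Cr/R$, and Lemma 2 give $|u(z)-f_\mu(z)|\le Cd/R\le Cd^\alpha$.

If $r>\varepsilon d^{1-\alpha}$, then $\phi\le Cd/r\le Cd^\alpha$. So $d_1<d_2$, $z=p+dn$, and
$$
f_\mu(z)=-\log\big(d+O(r\phi^3)\big)=-\log d+O(d^{2\alpha}).
$$
By (6), $\Omega$ coincides with $G_1$ in a disc of radius $cr$ about $p$. Choose the constant $\kappa$ so small that $2R<cr$. Then (7) holds with $L^\pm=D_1^\pm$, and the single-disc argument gives $u(z)=-\log d+O(d^\alpha)$. ∎
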